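\documentclass[12pt]{iopart}
\usepackage{iopams}
\newcommand{\av}[1]{\langle\langle\,#1\,\rangle\rangle}
\newcommand{\M}{{\cal M}}
\begin{document}

\title[Spherical models in a field]{Non-linear susceptibilities of all orders and critical ageing of spherical models in a field}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the Langevin dynamics of two-body spherical models in a field, without expanding in the field. The density of states vanishes at its upper edge with exponent $\alpha$. For $0<\alpha<1$ we derive the scaling function that connects ageing to the static isotherm, and the dynamic susceptibilities of every order. In the spherical Sherrington--Kirkpatrick model the late time cubic susceptibility is $1+\Gamma(1/4)^4/(8\pi^2)$ times the static one. For $\alpha>1$ ageing survives in a finite field up to a critical line. On this line, for $1<\alpha<2$, it is governed by an anomalous exponent that we determine exactly. This is also the initial-slip exponent of the random-field spherical ferromagnet between four and six dimensions.
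\end{abstract}
\pacs{05.70.Ln, 75.10.Nr, 75.50.Lk}
\maketitle

\section{Introduction and summary of results}

Much of what is known about the spin-glass transition comes from the higher derivatives of the magnetisation with respect to the field~\cite{Levy}, and their time-dependent versions have been proposed as probes of growing order in glasses~\cite{BB}. Out of equilibrium these quantities depend on the age of the sample. There are few models in which they can be computed beyond the lowest order.

Spherical models with two-body interactions~\cite{KTJ} are natural candidates. In zero field their dynamics reduces to a linear integral equation and is well understood~\cite{Ciuchi,CD1,GL,BDG}. In a field the equation is non-linear. Cugliandolo and Dean~\cite{CD2} showed that a field interrupts the ageing of the spherical Sherrington--Kirkpatrick (SK) model after a finite time. Paessens and Henkel~\cite{PH} treated the ferromagnet in a uniform field, with an exponential ansatz at late times and numerically otherwise. Large-$N$ domain growth with quenched disorder was considered in~\cite{dPMTZ}, and limiting equations for spherical spin glasses in a field were established in~\cite{Zamfir}. The static crossovers of the spherical SK model in a weak field are now known in detail~\cite{BCLW,LS}.

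The closest work is that of Cugliandolo, Dean and Yoshino~\cite{CDY}. For a density of states with edge exponent $0<\alpha<1$ they solved the dynamics to third order in the field $h$ and found $\chi_1(t)-\beta_c\propto t^{-\alpha}$ and $\chi_3(t)\propto t^{1-2\alpha}$. They left open the dynamics for $\alpha>1$, where the transition persists in a field. Here we remove the expansion in $h$ and treat $\alpha>1$ as well. As in the second order of limits of~\cite{CDY}, the number of spins is sent to infinity first. All our statements concern the resulting equation~(\ref{main}), and are derived from it with no scaling assumption.

\subsection{Summary of results}

Let $\epsilon$ be the distance of an eigenvalue from the upper edge, where the density of states behaves as $c_0\epsilon^\alpha$. Denoting spectral averages by double brackets, we set
\begin{displaymath}
g_n=\av{\epsilon^{-n}},\qquad \beta_c=1/T_c=g_1,\qquad q=1-T/T_c,\qquad \kappa=c_0\Gamma(1+\alpha),
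\end{displaymath}
and $\Delta=q-h^2g_2$, with $\Delta=q$ if $h=0$. The system is quenched from infinite temperature at $t=0$, with the field on. The magnetisation along the field is $m(t)=\sum_n\chi_{2n+1}(t)h^{2n+1}/(2n+1)!$, the Lagrange multiplier measured from the edge is $z(t)$, and $G(t)=\exp\int_0^tz$. We write $\simeq$ for a ratio that tends to one and $\asymp$ for a ratio bounded above and below by positive constants.

\medskip\noindent
(A) {\it Weak fields, $0<\alpha<1$ and $T<T_c$.} When $t\to\infty$ and $h\to0$ with $x=\kappa h^2t^{1-\alpha}/q$ fixed,
\begin{equation}
t^\alpha\left[m(t)/h-\beta_c\right]\to\kappa\,\M(x).
\label{resA}
\end{equation}
The function $\M$ depends only on $\alpha$ and is non-increasing. Its large $x$ tail reproduces the static isotherm, amplitude included. It is analytic at the origin, with Taylor coefficients $\M_n$ given by an explicit recursion, and for every $n\ge1$
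\begin{equation}
\chi_{2n+1}(t)=(2n+1)!\;\kappa^{n+1}q^{-n}\left[\M_n+o(1)\right]t^{\,n(1-\alpha)-\alpha}.
\label{reschi}
\end{equation}
One always has $\M_1<0$, and outside a countable set of values of $\alpha$ no $\M_n$ vanishes. For $\alpha=1/2$,
\begin{equation}
\lim_{t\to\infty}\chi_3(t)=\left[1+\frac{\Gamma(1/4)^4}{8\pi^2}\right]\chi_3^{\rm static}\approx3.19\,\chi_3^{\rm static},
\label{resSK}
\end{equation}
and $\chi_5(t)$ diverges as $t^{1/2}$.

\medskip\noindent
(B) {\it The ordered phase, $\alpha>1$ and $\Delta>0$.} Ageing is never interrupted. With $\theta=(1+\alpha)/2$ and a constant $G_\infty>0$,
\begin{equation}
\fl G(t)\simeq G_\infty t^{-\theta},\qquad z(t)\simeq-\frac\theta t,\qquad m(t)=h\left[\beta_c+\frac{\theta g_2}{t}+o(1/t)\right].
\label{resB}
\end{equation}
All non-linear susceptibilities decay faster than $1/t$.

\medskip\noindent
(C) {\it The critical line, $\Delta=0$ and $h\ne0$.} For $1<\alpha<2$, equation~(\ref{resB}) holds with $\theta=a(\alpha)$, the unique root in $(0,1)$ of
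\begin{equation}
2\int_0^{1/2}dw\;w^{-a}(1-w)^{-a-\alpha}=\frac{\Gamma(1-a)\,\Gamma(1-a-\alpha)}{\Gamma(2-2a-\alpha)}.
\label{resC}
\end{equation}
The exponent is the same all along the line, down to $T=0$. For $\alpha=2$ one has $G\asymp(\ln t)^{-3/4}$, and for $\alpha>2$ the function $G$ has a finite positive limit.

\medskip
For $\Delta<0$ the magnetisation relaxes to its static value. This is expected from~\cite{CD2,PH}, and we include a short proof.

The rest of the paper contains the derivations. Sects.~\ref{sec:model} and~\ref{sec:statics} fix the model and recall its statics. Sect.~\ref{sec:dyn} sets up the method and treats the two phases. Sect.~\ref{sec:chi} deals with the susceptibilities and Sect.~\ref{sec:line} with the critical line. Sect.~\ref{sec:disc} discusses the results and their limits.

\section{The model}
\label{sec:model}

We take $N$ real spins with $\sum_iS_i^2=N$ and energy
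\begin{displaymath}
H=-\frac12\sum_{ij}J_{ij}S_iS_j-h\sum_i\sigma_iS_i ,
\end{displaymath}
where the $\sigma_i$ are independent standard Gaussian variables. Only the limiting spectrum of $J$ matters. We assume that it is bounded and that its density near the upper edge is $c_0\epsilon^\alpha[1+O(\epsilon)]$, with $\alpha>0$. The spherical SK model has $\alpha=1/2$, $c_0=1/\pi$ and $T_c=1$. The nearest-neighbour ferromagnet in $d$ dimensions has $\alpha=d/2-1$, and is then the random-field spherical model~\cite{HS}.

The spectrum enters through $k(t)=\av{e^{-\epsilon t}}$. With $D=t\,d/dt$, Watson's lemma gives
\begin{equation}
k(t)=\kappa t^{-1-\alpha}[1+O(1/t)],\qquad Dk+(1+\alpha)k=O(t^{-2-\alpha}).
\label{kas}
\end{equation}
Hence $k\asymp(1+t)^{-1-\alpha}$ and $|Dk|\le Ck$. Here and below $C$ and $c$ are positive constants that may change from line to line. Note that $\int_0^\infty k(u)\,du=g_1$ and $\int_0^\infty uk(u)\,du=g_2$.

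\section{The statics}
\label{sec:statics}

In equilibrium $m=h\av{(z_*+\epsilon)^{-1}}$, where~\cite{KTJ,CDY}
\begin{equation}
T\av{(z_*+\epsilon)^{-1}}+h^2\av{(z_*+\epsilon)^{-2}}=1 .
\label{saddle}
\end{equation}
There is a root $z_*>0$ exactly when $\Delta<0$. Otherwise $z_*=0$. For $\alpha\le1$ the moment $g_2$ is infinite, so that any field gives $\Delta=-\infty$. For $\alpha>1$ the curve $\Delta=0$ is a critical line in the $(T,h)$ plane.

For $0<\alpha<1$ and $T<T_c$ the weak field isotherm of~\cite{CDY} reads, in our notation,
\begin{equation}
m/h-\beta_c\simeq\kappa\,\Gamma(-\alpha)\left[\Gamma(1-\alpha)\,\kappa h^2/q\right]^{\alpha/(1-\alpha)} .
\label{isotherm}
\end{equation}
At $\alpha=1/2$ it gives $\chi_3^{\rm static}=-3\pi^2c_0^2/q$.

\section{Langevin dynamics}
\label{sec:dyn}

Each mode obeys $\dot s_\epsilon=-[\epsilon+z(t)]s_\epsilon+h\sigma_\epsilon+\eta_\epsilon$, with white noise of strength $2T$. The initial amplitudes have unit variance and are independent of the field. Integrating and imposing the constraint, one obtains the equation of~\cite{CD2,CDY}, which we write as
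\begin{equation}
G(t)^2=k(2t)+B_t(G,G),
\label{main}
\end{equation}
where
\begin{eqnarray}
B_t(f,\tilde f)=\int P(du,dv)\,f(t-u)\,\tilde f(t-v),\nonumber\\
P(du,dv)=\left[2Tk(2u)\,\delta(u-v)+h^2k(u+v)\right]du\,dv .
\nonumber
\end{eqnarray}
The lags $u,v$ run over $(0,\infty)$, and all functions are taken to vanish at negative times. We refer to the two terms of $P$ as its thermal and field parts. Its total mass is $1-\Delta$. The magnetisation is given by
\begin{equation}
\frac{m(t)}h-\beta_c=\int_0^\infty du\;k(u)\left[\frac{G(t-u)}{G(t)}-1\right].
\label{mag}
\end{equation}
The overlap with the initial state is $A(t)=k(t)/G(t)$ and the linear response is $R(t,s)=k(t-s)G(s)/G(t)$.

\subsection{General properties}
\label{sec:general}

The form $B_t$ has a non-negative kernel. It is also positive semi-definite, because $k(u+v)=\av{e^{-\epsilon u}e^{-\epsilon v}}$. The Cauchy--Schwarz and triangle inequalities therefore apply. In particular $[k(2t)+B_t(f,f)]^{1/2}$ is Lipschitz in $f\in L^2(0,t)$, and Picard iteration shows that (\ref{main}) has a unique positive continuous solution. This solution is $C^1$. Differentiating gives $z=T+hm-\av{\epsilon s_\epsilon^2}$, and $|m|\le1$, so $z$ is bounded.

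We shall often use a comparison argument that is standard for Volterra equations~\cite{GLS}. Let $f\ge0$ be continuous on $[\tau,\infty)$. We call it an {\it upper barrier} if $f(t)^2>k(2t)+B_t(f,f)$ for all $t\ge\tau$. If an upper barrier exceeds $G$ on $[0,\tau]$, it does so at all times. Indeed, at a first time of contact we would have $G^2\le k(2t)+B_t(f,f)<f^2$. {\it Lower barriers} are defined and used in the same way, with the inequalities reversed.

We also need an equation for $DG$. Rescaling the lags by $t$ before differentiating (\ref{main}), we find
\begin{equation}
2G\,DG=(Dk)(2t)+B^D_t(G,G)+2B_t(G,DG).
\label{deriv}
\end{equation}
Here $B^D$ is built from the measure $P^D$ obtained by replacing $k$ with $k+Dk$ in the thermal part and with $2k+Dk$ in the field part. Thus $|P^D|\le CP$. When $P$ is finite, integration by parts shows that $P^D$ has total mass zero. We write
\begin{displaymath}
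r(t)=DG/G=t\,z(t).
\end{displaymath}

\subsection{A double integral}

For $p,p'>0$ and $\alpha<1$ define
\begin{displaymath}
U(p,p')=\int_0^1\!\!\int_0^1 dv\,dv'\;\frac{v^{p-1}v'^{\,p'-1}}{(2-v-v')^{1+\alpha}},\qquad
\omega(p)=\frac{\Gamma(-\alpha)\Gamma(p)}{\Gamma(p-\alpha)} ,
\end{displaymath}
and $V(p,p')=\int_0^1dv\,v^{p-1}(2-v)^{p'-1-\alpha}$. Take $\alpha<0$ for the moment. The unit square is the triangle $v+v'<2$ less the two corners $v>1$ and $v'>1$. The integral over the triangle is of Dirichlet type; call it $U_\triangle$. Integrating over $v'$ first shows that the corner $v>1$ gives $U_\triangle-\omega(p')V(p,p')$. Hence
\begin{equation}
\fl U(p,p')=\omega(p')V(p,p')+\omega(p)V(p',p)-2^{p+p'-1-\alpha}\,\frac{\Gamma(-\alpha)\Gamma(p)\Gamma(p')}{\Gamma(p+p'-\alpha)} .
\label{U}
\end{equation}
By analyticity this holds for $0<\alpha<1$, and it continues $U$ to $1<\alpha<2$.

\subsection{The ordered phase}
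\label{sec:ordered}

Let $\Delta>0$, so that either $h=0$ or $\alpha>1$. Put $f(t)=(t_0+t)^{-(1+\alpha)/2}$ and fix a small $\delta>0$. Lags with $\max(u,v)\le\delta(t_0+t)$ contribute at most $(1-\Delta)(1-\delta)^{-1-\alpha}f(t)^2$ to $B_t(f,f)$. For the other lags the kernel is at most $C\delta^{-1-\alpha}f(t)^2$, so they contribute at most
\begin{displaymath}
C\delta^{-1-\alpha}f(t)^2\left[\int_0^\infty f^2+h^2\left(\int_0^\infty f\right)^2\right].
\end{displaymath}
The bracket vanishes as $t_0\to\infty$. We can thus arrange that $B_t(f,f)\le(1-\Delta/2)f(t)^2$ for all $t\ge0$. A large multiple of $f$ is then an upper barrier, and since $G^2\ge k(2t)$ we have $G\asymp f$. Equation~(\ref{deriv}) and the Cauchy--Schwarz inequality give
\begin{displaymath}
|DG|\le CG+B_t(|DG|,|DG|)^{1/2}.
\end{displaymath}
Taking the supremum of $|DG|/f$ over $[0,t]$ shows that $r$ is bounded.

To find the amplitude we split the lags into three regions, as is usual for subexponential convolutions~\cite{CNW}. These are $\max(u,v)\le\delta t$, then $t-u,\,t-v\le K$, and the remainder. In the remainder at least one of $t-u$, $t-v$ exceeds $K$, so its contribution is $k(2t)\delta^{-1-\alpha}$ times a quantity that vanishes as $K\to\infty$. Let $t\to\infty$, $K\to\infty$ and $\delta\to0$ in this order. For $\ell(t)=G(t)^2/k(2t)$ we obtain
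\begin{equation}
\fl\limsup\ell\le(1-\Delta)\limsup\ell+S,\qquad \liminf\ell\ge(1-\Delta)\liminf\ell+S,
\label{lims}
\end{equation}
with $S=1+2T\int_0^\infty G^2+h^2(\int_0^\infty G)^2$. Therefore $G^2\simeq Sk(2t)/\Delta$. At $h=0$, integrating (\ref{main}) gives $S=1/q$, and the zero field solution $G_0$ has its known form~\cite{CD1,CDY}
\begin{equation}
G_0(t)^2\simeq k(2t)/q^2 .
\label{G0}
\end{equation}

Now apply the same splitting to (\ref{deriv}) divided by $2G^2$. The first two terms on the right converge, since $\ell$ and $Dk/k$ do. In the last term the first region averages $r$ with a total weight that tends to $1-\Delta$, and the second region converges. So $r$ obeys (\ref{lims}) with another constant in place of $S$, and has a limit. As $G\asymp t^{-\theta}$ with $\theta=(1+\alpha)/2$, the limit is $-\theta$.

Finally let $\alpha>1$ in (\ref{mag}). For $u\le t/2$ the quantity $t[G(t-u)/G(t)-1]$ is bounded by $Cu$ and tends to $\theta u$. These lags give $\theta g_2/t+o(1/t)$. The others give
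\begin{equation}
O\left(t^{-\alpha}+\frac{t^{-1-\alpha}}{G(t)}\int_0^tG\right)=o(1/t).
\label{far}
\end{equation}
This establishes (\ref{resB}) in the ordered phase.

\subsection{The paramagnetic phase}
\label{sec:para}

Let $\Delta<0$, or else $\Delta=0$ and $\alpha>2$, in which case $z_*=0$. By (\ref{saddle}), $P_*=e^{-z_*(u+v)}P$ is a probability measure. In both cases its marginal has a bounded density $w(u)$ with finite mean $\bar u$. The function $F=e^{-z_*t}G$ obeys (\ref{main}) with $P_*$ in place of $P$ and with source $e^{-2z_*t}k(2t)$.

We use the key renewal theorem~\cite[chapter VI]{Asm}: if $j$ is bounded, integrable and tends to zero, the locally bounded solution of $f=j+w*f$ tends to $\bar u^{-1}\int_0^\infty j$. The inequality $2ab\le a^2+b^2$ gives $F^2\le e^{-2z_*t}k(2t)+w*F^2$, so $F$ is bounded. The Cauchy--Schwarz inequality, applied to $F(t-u)$ and the constant function $1$, gives $j\equiv F-w*F\ge0$. Moreover
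\begin{displaymath}
\int_0^tj=\int_0^tdu\,F(t-u)\int_u^\infty w\le\bar u\sup F .
\end{displaymath}
Since $z$ is bounded, $F$ is Lipschitz and $j$ is uniformly continuous, so $j\to0$. As $j(0)=1$, the theorem shows that $F$ has a finite positive limit. By (\ref{mag}), $m(t)$ tends to its static value.

\section{The non-linear susceptibilities}
\label{sec:chi}

In this section $T<T_c$ and, unless stated otherwise, $0<\alpha<1$. We put $\lambda=h^2$ and $p_n=(n+1/2)(1-\alpha)$, so that $G_0\asymp(1+t)^{p_0-1}$.

\subsection{The scaling limit}

The thermal part of (\ref{main}) is linear in $G^2$. Its resolvent is ${\cal R}f=f+2T\,G_0^2*f$, a positive operator of total weight $1/q$. Equation~(\ref{main}) is equivalent to
\begin{equation}
G^2=G_0^2+\lambda W(G,G),\qquad W={\cal R}Q,
\label{resolved}
\end{equation}
where $Q(f,\tilde f)(t)=\int_0^t\int_0^t ds\,ds'\,k(2t-s-s')f(s)\tilde f(s')$. The form $W$ is again positive in both senses, and we write $\|f\|(t)=W(f,f)(t)^{1/2}$.

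Let $e_p(t)=(1+t)^{p-1}$ with $p\ge p_0$. From $k(t)\le Ct^{-1-\alpha}$ we get $Q(e_p,e_p)\le CU(p,p)(1+t)^{2p-1-\alpha}$. By (\ref{G0}) we also have ${\cal R}(1+t)^\nu\le C(1+t)^\nu$, uniformly in $\nu\ge-1-\alpha$. Hence
\begin{equation}
\|e_p\|\le C\,U(p,p)^{1/2}\,e_{p+p_0},
\label{key}
\end{equation}
with $C$ independent of $p$. The point of this bound is that $U(p,p)\to0$ as $p\to\infty$.

Iterate (\ref{resolved}), starting from $G^{(0)}=G_0$. The triangle inequality gives $|G^{(n+1)}-G^{(n)}|\le\lambda^{1/2}\|G^{(n)}-G^{(n-1)}\|$, with $G^{(-1)}=0$. By (\ref{key}),
\begin{equation}
\frac{|G^{(n)}-G^{(n-1)}|}{G_0}\le C\left[\lambda(1+t)^{1-\alpha}\right]^{n/2}\prod_{j=1}^n\left[CU(jp_0,jp_0)\right]^{1/2}.
\label{picard}
\end{equation}
The product decays faster than any exponential. Thus $G^{(n)}/G_0\to G/G_0$ uniformly in any region $\lambda(1+t)^{1-\alpha}\le X$, and $G\asymp G_0$ there. For the same reason the iterates $\Phi^{(n)}$ of
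\begin{equation}
\fl\Phi(x)^2=1+x\int_0^1\!\!\int_0^1dv\,dv'\;\frac{(vv')^{p_0-1}}{(2-v-v')^{1+\alpha}}\,\Phi(xv^{1-\alpha})\,\Phi(xv'^{\,1-\alpha}),
\label{Phi}
\end{equation}
started from $\Phi^{(0)}=1$, converge locally uniformly on $x\ge0$ to its unique positive continuous solution.

We claim that $G^{(n)}(t)/G_0(t)\to\Phi^{(n)}(x)$ whenever $t\to\infty$ and $\kappa\lambda t^{1-\alpha}/q\to x$. Suppose that this is true for $n$, and set $s=tv$, $s'=tv'$ in $Q$. By (\ref{kas}), (\ref{G0}) and dominated convergence, $\lambda Q(G^{(n)},G^{(n)})/(qG_0^2)$ tends to the last term of (\ref{Phi}) evaluated on $\Phi^{(n)}$. The same limit is obtained at time $t-u$ for fixed $u$. The lags $u\le t/2$ in ${\cal R}$ therefore supply the factor $1/q$, again by dominated convergence. The lags $u>t/2$ contribute to $\lambda W/G_0^2$ at most
\begin{displaymath}
C\lambda\int_0^tQ\le Ct^{\alpha-1}\int_0^tds\,(1+s)^{-2\alpha}\to0 .
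\end{displaymath}
The claim follows for $n+1$. Together with (\ref{picard}) it gives
\begin{equation}
G(t)/G_0(t)\to\Phi(x).
\label{Glimit}
\end{equation}

\subsection{The magnetisation}

To pass to the limit in (\ref{mag}) we need a bound on $DG$. Take absolute values in (\ref{deriv}), use $|P^D|\le CP$, and resolve the thermal part. In the region $\lambda(1+t)^{1-\alpha}\le X$ this gives
\begin{equation}
G\,|DG|\le CG_0^2+\lambda W(G,|DG|).
\label{DGbound}
\end{equation}
Since $\lambda\|G\|^2\le G^2$ and $G\ge G_0$, it follows that $|DG|\le CG_0+\lambda^{1/2}\|\,|DG|\,\|$. Iterating this with (\ref{key}), as in (\ref{picard}), yields $|DG|\le CG_0$. Consequently
\begin{equation}
|G(tv)/G(t)-1|\le C(1-v)\,v^{p_0-1},\qquad 0<v<1 .
\label{dom}
\end{equation}
We may now put $u=t(1-v)$ in (\ref{mag}) and use dominated convergence. The result is (\ref{resA}), with
\begin{equation}
\M(x)=\int_0^1\frac{dv}{(1-v)^{1+\alpha}}\left[v^{p_0-1}\frac{\Phi(xv^{1-\alpha})}{\Phi(x)}-1\right]-\frac1\alpha .
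\label{M}
\end{equation}

\subsection{The susceptibilities of all orders}

Let $\lambda$ be complex, with $|\lambda|(1+t)^{1-\alpha}\le x_0$. By (\ref{key}), $|\lambda|W(G_0,G_0)\le Cx_0G_0^2$ on $[0,t]$. For small $x_0$ the map $f\mapsto G_0[1+\lambda W(f,f)/G_0^2]^{1/2}$ is therefore a contraction of the set $|f-G_0|\le G_0/2$, in the norm $\sup_{[0,t]}|f|/G_0$. So $G$ is analytic in $\lambda$ and $|G|\asymp G_0$. Inequality~(\ref{DGbound}) holds with absolute values, and gives
\begin{displaymath}
\sup|DG|/G_0\le C+Cx_0\sup|DG|/G_0 .
\end{displaymath}
Hence (\ref{dom}) still holds when $x_0$ is small.

The left-hand sides of (\ref{resA}) and (\ref{Glimit}) are thus analytic and uniformly bounded functions of $x$ in a fixed disc, and they converge for $x>0$. By Vitali's theorem they converge in the disc, together with all their Taylor coefficients. This proves (\ref{reschi}).

To compute the amplitudes, write $\Phi=\sum_n\phi_nx^n$. Equation~(\ref{Phi}) gives $\phi_0=1$ and
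\begin{equation}
2\phi_n=\sum_{j+l=n-1}U(p_j,p_l)\,\phi_j\phi_l-\sum_{j=1}^{n-1}\phi_j\phi_{n-j}.
\label{rec}
\end{equation}
Using
\begin{equation}
\omega(p)=\int_0^1dv\,\frac{v^{p-1}-1}{(1-v)^{1+\alpha}}-\frac1\alpha
\label{omegaint}
\end{equation}
in (\ref{M}), we obtain
\begin{equation}
\sum_n\M_nx^n=\frac{\sum_n\omega(p_n)\,\phi_nx^n}{\sum_n\phi_nx^n}.
\label{Mn}
\end{equation}
The term $\M_0=\omega(p_0)$ gives the $\chi_1(t)$ of~\cite{CDY}. The next one is
\begin{displaymath}
\M_1=\frac12U(p_0,p_0)\left[\omega(p_1)-\omega(p_0)\right].
\end{displaymath}
It is negative because, by (\ref{omegaint}), $\omega$ is strictly decreasing. This sign was found numerically in~\cite{CDY}.

Each $\M_n$ is analytic in $\alpha\in(0,1)$, and we now check that it is not identically zero. As $\delta=1-\alpha\to0$, the integral $U(p_j,p_l)$ is dominated by small $v,v'$, so that $p_jp_lU(p_j,p_l)\to1/4$. Recursion~(\ref{rec}) for $\delta^{2n}\phi_n$ then becomes the identity $\cosh^2y=1+\sinh^2y$, order by order in $y^2$. Thus $\delta^{2n}\phi_n\to1/(2n)!$. Also $\delta\,\omega(p_n)\to1+2/(2n+1)$. It follows that $\delta^{2n+1}\M_n$ tends to the coefficient of $y^{2n}$ in $1+2y^{-1}\tanh y$, which is never zero. Each $\M_n$ therefore vanishes at most at isolated values of $\alpha$.

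The same method completes (B). For $\alpha>1$ the estimates of Sect.~\ref{sec:ordered} give $W(G_0,G_0)\le CG_0^2$, so the contraction and the bound on $DG$ hold in a disc $|\lambda|\le\lambda_0$ independent of $t$. The function $t(m/h-\beta_c)$ is uniformly bounded there, and by (\ref{resB}) its limit for small $\lambda>0$ does not depend on $\lambda$. Vitali's theorem gives $t\chi_{2n+1}(t)\to0$ for all $n\ge1$.

\subsection{Matching with the statics}

Sums, products and positive powers of log-convex functions are log-convex. By induction on the iterates of (\ref{Phi}), $\ln\Phi$ is a convex function of $\ln x$. The ratio $\Phi(xv^{1-\alpha})/\Phi(x)$ is then non-increasing in $x$, and so is $\M$.

The function $Y(t)=t^{p_0-1}\Phi(t^{1-\alpha})$ solves (\ref{main}) with source $t^{-1-\alpha}$ and with $P=(u+v)^{-1-\alpha}du\,dv$. Let $\zeta^{1-\alpha}=\Gamma(1-\alpha)$. For $f=e^{\zeta't}$ the quadratic form of this equation is asymptotic to $(\zeta/\zeta')^{1-\alpha}f(t)^2$. For $\zeta'<\zeta$, a small multiple of $e^{\zeta't}$ is thus a lower barrier. For $\zeta'>\zeta$, the triangle inequality shows that a large multiple of $e^{\zeta't}+Y{\bf 1}_{t\le1}$ is an upper barrier. Hence $\psi(t)=\ln\Phi(t^{1-\alpha})\simeq\zeta t$.

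By convexity $t\psi'(t)$ is monotone, so we may differentiate this relation and conclude that $Y'/Y\to\zeta$. Dominated convergence in (\ref{M}) now gives
\begin{displaymath}
\fl t^{-\alpha}\M(t^{1-\alpha})=\int_0^\infty\frac{du}{u^{1+\alpha}}\left[\frac{Y(t-u)}{Y(t)}-1\right]\to\int_0^\infty du\,\frac{e^{-\zeta u}-1}{u^{1+\alpha}}=\Gamma(-\alpha)\zeta^\alpha ,
\end{displaymath}
the contribution of bounded $t-u$ being exponentially small. That is,
\begin{displaymath}
\M(x)\simeq\Gamma(-\alpha)\left[\Gamma(1-\alpha)\,x\right]^{\alpha/(1-\alpha)},\qquad x\to\infty .
\end{displaymath}
When this is inserted in (\ref{resA}) the time drops out, leaving exactly (\ref{isotherm}).

\subsection{The Gaussian case}

For $\alpha=1/2$ let $\gamma=\Gamma(1/4)/\Gamma(3/4)$. Then $p_0=1/4$, $p_1=3/4$, $p_2=5/4$ and
\begin{displaymath}
\omega(p_0)=-\omega(p_2)=\sqrt\pi\,\gamma/2,\qquad\omega(p_1)=-2\sqrt\pi/\gamma .
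\end{displaymath}
The integrals needed in (\ref{U}) are
\begin{displaymath}
\fl V(p_0,p_0)=2,\qquad V(p_0,p_1)=\sqrt\pi\,\gamma/2,\qquad V(p_1,p_0)=2-2\sqrt\pi/\gamma .
\end{displaymath}
The first is elementary, the second is half of a Beta integral, and the third reduces to one after integrating by parts. They give $U(p_0,p_0)=2\sqrt\pi\,\gamma$ and $U(p_0,p_1)=\sqrt\pi\,\gamma$. From (\ref{rec}) and (\ref{Mn}),
\begin{displaymath}
\fl\phi_1=\sqrt\pi\,\gamma,\qquad\phi_2=\frac{\pi\gamma^2}2,\qquad\M_1=-2\pi\left(1+\frac{\gamma^2}4\right),\qquad\M_2=2\pi^{3/2}\gamma .
\end{displaymath}
With $\kappa=c_0\sqrt\pi/2$, equation~(\ref{reschi}) becomes
\begin{displaymath}
\chi_3(t)\to-\frac{3\pi^2c_0^2}q\left(1+\frac{\gamma^2}4\right),\qquad
\chi_5(t)\simeq\frac{30\pi^3c_0^3\,\gamma}{q^2}\;t^{1/2}.
\end{displaymath}
Since $\gamma^2/4=\Gamma(1/4)^4/(8\pi^2)$, the first relation is (\ref{resSK}).

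For the semicircle law, (\ref{saddle}) reduces to $(1-Tw)(1-w^2)=h^2w^2$ with $m=hw$. For $T<1$ the root near $w=1$ is analytic in $h^2$, so every static susceptibility is finite. The divergence of $\chi_5(t)$ has no static counterpart.

\section{The critical line}
\label{sec:line}

We now take $\Delta=0$ and $h\ne0$, so that $P$ is a probability measure. The case $\alpha>2$ was settled in Sect.~\ref{sec:para}. Until Sect.~\ref{sec:two} we assume $1<\alpha<2$.

\subsection{The exponent}

For $0\le b,b'<1$ define
\begin{equation}
\Lambda(b,b')=\int_0^\infty\!\!\int_0^\infty du\,dv\;\frac{(1-u)_+^{-b}(1-v)_+^{-b'}-1}{(u+v)^{1+\alpha}},
\label{Lambda}
\end{equation}
where $(1-u)_+^{-b}$ is zero for $u\ge1$. The integral converges at the origin because $\alpha<2$, and at infinity because $\alpha>1$. It is continuous and strictly increasing in each argument. Since $\Lambda(0,0)<0$ and $\Lambda(b,b)\to\infty$ as $b\to1$, there is exactly one $a\in(0,1)$ with
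\begin{displaymath}
\Lambda(a,a)=0 .
\end{displaymath}

The part of (\ref{Lambda}) inside the unit square is analytic for ${\rm Re}\,\alpha<2$. The part outside it equals $(2-2^{1-\alpha})/[\alpha(1-\alpha)]$, which is also the value of $U(1,1)$. Hence $\Lambda(b,b')$ is the analytic continuation of $U(1-b,1-b')$, and is given by (\ref{U}). Setting $v=2w$ in $V$ turns $\Lambda(a,a)=0$ into (\ref{resC}).

At $b=1-\alpha/2$ the last term of (\ref{U}) vanishes and $\Lambda(b,b)<0$. At $b=2-\alpha$ the first two terms vanish and $\Lambda(b,b)>0$. Therefore
\begin{displaymath}
1-\alpha/2<a<2-\alpha .
\end{displaymath}
As $\delta=2-\alpha\to0$, equation~(\ref{resC}) reads $2=[1+O(\delta)](2a-\delta)/(\delta-a)$, whence
\begin{equation}
a=\frac34(2-\alpha)+O\left((2-\alpha)^2\right).
\label{aexp}
\end{equation}
As $\alpha\to1$ the outer part of (\ref{Lambda}) diverges as $-1/(\alpha-1)$. This forces $a\to1$, where the inner part behaves as $1/[4(1-a)^2]$, so $1-a\simeq\frac12\sqrt{\alpha-1}$. Evaluating the two sides of (\ref{resC}) at $\alpha=3/2$ gives $a\approx0.40$.

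\subsection{Upper and lower bounds}

Let $f_b(t)=(1+t)^{-b}$ with $0<b<1$. We first record an estimate that will be used twice. Let $\tilde P$ be a signed measure with $\int|\tilde P|\,(u+v)<\infty$, made of a thermal part with kernel $O(u^{-1-\alpha})$ and a field part with kernel $O((u+v)^{-2-\alpha})$ at large lags. Let $f\asymp f_b$ and $\tilde f\asymp f_{b'}$, with $|Df|\le Mf$ and $|D\tilde f|\le M\tilde f$ on $[0,t]$. Then for $t\ge1$
\begin{equation}
\fl\left|\int\tilde P(du,dv)\left[\frac{f(t-u)\tilde f(t-v)}{f(t)\tilde f(t)}-1\right]\right|\le C\,t^{1-\alpha}\left[(1+M)\,t^{\alpha-2}+t^{b'-1}\right].
\label{est}
\end{equation}
Indeed, for $\max(u,v)\le t/2$ the bracket is at most $CM(u+v)/t$, which gives $CM/t$. For larger lags the field part gives $O(t^{-\alpha})$. The thermal part gives $O(t^{b'-\alpha})$, because $\int_0^tf\tilde f\le C\int_0^tf\le Ctf(t)$.

By (\ref{kas}), $P$ is the sum of $\kappa h^2(u+v)^{-1-\alpha}du\,dv$ and such a measure $\tilde P$. In the first term we rescale the lags by $t'=1+t$. This produces (\ref{Lambda}), apart from two strips of width $1/t'$ along $u=1$ and $v=1$, which contribute $O(t^{b-1}+t^{b'-1})$. Hence
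\begin{displaymath}
\fl B_t(f_b,f_{b'})-f_b(t)f_{b'}(t)=\kappa h^2\,t'^{\,1-\alpha-b-b'}\left[\Lambda(b,b')+O(t^{\alpha-2}+t^{b-1}+t^{b'-1})\right].
\end{displaymath}

Fix $\eta$ with $0<2\eta<1-a$ and $2\eta<2-\alpha$, and let $f=f_a+\sigma f_{a+\eta}$. There is an $\eta'>\eta$ such that, uniformly for $|\sigma|t'^{-\eta}\le1$,
\begin{equation}
\fl B_t(f,f)-f(t)^2=\kappa h^2\,t'^{\,1-\alpha-2a}\left[2\sigma\Lambda_1t'^{-\eta}+\sigma^2\Lambda_2t'^{-2\eta}+O(t^{-\eta'})\right].
\label{barrier}
\end{equation}
Here $\Lambda_1=\Lambda(a,a+\eta)$ and $\Lambda_2=\Lambda(a+\eta,a+\eta)$ are both positive. The source $k(2t)$ is $O(t^{1-\alpha-2a}\,t^{-2(1-a)})$, which is negligible against the $\Lambda_1$ term.

There is therefore a time $\tau$ with the following properties. For $\sigma=-1/2$, $Kf$ is an upper barrier from $\tau$ on for every $K\ge1$. For $\sigma=1/2$, every positive multiple of $f$ is a lower barrier from $\tau$ on. Choosing the multiples so as to enclose $G$ on $[0,\tau]$, we obtain
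\begin{equation}
G(t)\asymp(1+t)^{-a}.
\label{order}
\end{equation}

\subsection{The Lagrange multiplier}

We next show that $r(t)\to-a$. Introduce two positive measures on the past $[0,t]$,
\begin{displaymath}
\pi_t(\varphi)=\frac{B_t(G,\varphi G)}{G(t)^2},\qquad\nu_t(\varphi)=\frac{\int_0^t\varphi G}{\int_0^tG} .
\end{displaymath}
By (\ref{main}), $\pi_t(1)=1-k(2t)/G^2$. Equation~(\ref{deriv}) can then be written as
\begin{equation}
\pi_t\left(r(t)-r\right)=E(t)\equiv\frac{(Dk)(2t)+B^D_t(G,G)-2r(t)k(2t)}{2G(t)^2}.
\label{req}
\end{equation}

The right-hand side is small because of a cancellation. By (\ref{kas}), $P^D=(1-\alpha)P+\tilde P$, with $\tilde P$ of the type allowed in (\ref{est}). Since $P^D$ has mass zero and $G$ solves (\ref{main}),
\begin{displaymath}
\fl B^D_t(G,G)=(\alpha-1)k(2t)+\int\tilde P(du,dv)\left[G(t-u)G(t-v)-G(t)^2\right].
\end{displaymath}
With $M(t)=\sup_{[0,t]}|r|$, equations~(\ref{est}) and (\ref{order}) give
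\begin{equation}
|E(t)|\le C\,[1+M(t)]\;t^{1-\alpha-\eta},\qquad t\ge1 .
\label{Ebound}
\end{equation}
We need two further bounds for $t\ge1$:
\begin{equation}
\fl\pi_t(\varphi)\ge c\,t^{1-\alpha}\nu_t(\varphi)\quad\mbox{for }\varphi\ge0,\qquad\quad
\pi_t\left(\ln\frac{1+t}{1+s}\right)\le C\,t^{1-\alpha},
\label{pibounds}
\end{equation}
where $s$ is the integration variable. The first follows from $k(u+v)\ge k(2t)$ and (\ref{order}). In the second, the logarithm is at most $Cu/t$ for $\max(u,v)\le t/2$, and $u$ has integral $O(t^{2-\alpha})$ over these lags. For larger lags the kernel is $O(t^{-1-\alpha})$, and (\ref{order}) bounds the field part by $Ct^{1-\alpha}$ and the thermal part by $Ct^{a-\alpha}$.

First we show that $r$ is bounded. Integration by parts gives $\nu_t(r)=tG(t)/\int_0^tG-1$, which is bounded. At any time at which $|r(t)|=M(t)$, the function $r(t)-r$ has a single sign on $[0,t]$. Equations~(\ref{req})--(\ref{pibounds}) then give
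\begin{displaymath}
|r(t)-\nu_t(r)|\le C[1+M(t)]\,t^{-\eta}.
\end{displaymath}
Thus $M(t)\le C+Ct^{-\eta}M(t)$ at all such times, and $M$ is bounded.

Now let $L=\limsup r$ and fix $\delta>0$. Take times $\tau\to\infty$ with $r(\tau)\to L$, and let $t$ maximise $r(s)+\delta\ln(1+s)$ on $[0,\tau]$. Since $r$ is bounded, $t\to\infty$. Since $r(t)\ge r(\tau)$, also $r(t)\to L$. The function
\begin{displaymath}
\varphi(s)=r(t)-r(s)+\delta\ln\frac{1+t}{1+s}
\end{displaymath}
is non-negative on $[0,t]$. By (\ref{req})--(\ref{pibounds}), $r(t)-\nu_t(r)\le\nu_t(\varphi)\le C\delta+Ct^{-\eta}$. As $\delta$ is arbitrary, there are times $t_j\to\infty$ with $\liminf\nu_{t_j}(r)\ge L$.

On the other hand $\nu_t((r-L)_+)\to0$, because the weight that $\nu_t$ gives to any bounded interval vanishes. Hence $\nu_{t_j}(|r-L|)\to0$. The density of $\nu_t$ is at least $c/t$, so $\int_0^1dw\,|r(t_jw)-L|\to0$. For every $v\in(0,1)$ it follows that
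\begin{displaymath}
\frac{G(t_j)}{G(vt_j)}=\exp\int_v^1\frac{dw}w\,r(t_jw)\to v^{-L}.
\end{displaymath}
By (\ref{order}) this limit lies between $cv^a$ and $Cv^a$, with constants independent of $v$. So $L=-a$. The same argument applied to $-r$ gives $\liminf r=-a$, and therefore $z(t)\simeq-a/t$.

The evaluation of (\ref{mag}) at the end of Sect.~\ref{sec:ordered} now applies with $\theta=a$, the error (\ref{far}) being $O(t^{-\alpha})$. This gives the magnetisation stated in (C).

\subsection{The amplitude}

It remains to show that $G/f_a$ converges. Let $\bar G$ be its upper limit. For large $K$ and $\tau$, let $\bar f=f_a+K^{-2\eta}\tau^\eta f_{a+\eta}$, and let $f$ be $\bar f$ set to zero on $[0,\tau/K)$. For $t\ge\tau$ this truncation lowers $B_t(\bar f,\bar f)$ by at most
\begin{displaymath}
\fl 2k(t/2)\left[2T\sup\bar f+h^2\int_0^t\bar f\right]\int_0^{\tau/K}\bar f\;\le\;C\,t^{1-\alpha-2a}\left(\frac\tau{Kt}\right)^{1-a}.
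\end{displaymath}
The $\Lambda_1$ term of (\ref{barrier}) is at least $c\,t^{1-\alpha-2a}K^{-2\eta}(\tau/t)^\eta$. Since $2\eta<1-a$, it exceeds this loss when $K$ is large. It also exceeds the error term of (\ref{barrier}) when $\tau$ is then taken large. Every positive multiple of $f$ is thus a lower barrier from $\tau$ on.

Choose $\tau$ along a sequence on which $G/f_a\to\bar G$. Because $r\to-a$, we have $G/f_a=\bar G+o(1)$ on all of $[\tau/K,\tau]$, where $f\le(1+K^{-\eta})f_a$. So $G>\bar Gf/(1+2K^{-\eta})$ on $[0,\tau]$, and hence at all times. This gives $\liminf G/f_a\ge\bar G/(1+2K^{-\eta})$. Letting $K\to\infty$ proves $G\simeq G_\infty t^{-a}$.

\subsection{The marginal case $\alpha=2$}
\label{sec:two}

Let $\ell=\ln(e+t)$ and $f=\ell^{-3/4}(1+\sigma\ell^{-1/2})$ with $\sigma=\pm1/2$. We evaluate the $P$-average of $f(t-u)f(t-v)/f(t)^2-1$ in three regions.

For $\max(u,v)\le t/2$ this quantity is $-(u+v)f'/f+O((u+v)^2/(t^2\ell))$. In this region $u+v$ has integral $\kappa h^2\ell+O(1)$ and $(u+v)^2$ has integral $O(t)$. For $t/2<\max(u,v)\le t$ the kernel is $O(t^{-3})$ and $\int_0^tds\,|f(s)/f(t)-1|=O(t/\ell)$, so the contribution is $O(1/(t\ell))$. For $\max(u,v)>t$ the quantity equals $-1$, and the mass is $3\kappa h^2/(4t)+O(t^{-2})$. Altogether
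\begin{displaymath}
\fl B_t(f,f)-f^2=\frac{\kappa h^2f^2}t\left[-\ell\,\frac{Df}f-\frac34+O(1/\ell)\right]=\frac{\kappa h^2f^2}t\left[\frac\sigma{2\sqrt\ell}+O(1/\ell)\right].
\end{displaymath}
The source is $O(t^{-3})$ and plays no role. The two signs of $\sigma$ give an upper and a lower barrier, so $G\asymp(\ln t)^{-3/4}$. This completes the derivation of (C).

\section{Discussion and conclusions}
\label{sec:disc}

For $0<\alpha<1$ the dynamic susceptibilities are the Taylor coefficients of a single function of $h^2t^{1-\alpha}$, whereas the static isotherm is the tail of that function. There is no reason for the two to agree. At $\alpha=1/2$ both cubic susceptibilities are finite, as found in~\cite{CDY}, but they differ by the universal factor (\ref{resSK}). A cubic response measured on an ageing sample can thus settle to a plateau that is not its equilibrium value. For $\alpha>1$ none of the dynamic susceptibilities diverges below $T_c$.

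The exponent $a$ is of a different kind from the others. It does not follow from power counting. The initial condition and the thermal noise are both subleading on the critical line, and $a$ is the only power for which the field term of (\ref{main}) balances by itself. It appears in the amplitude of $m(t)-h\beta_c$, and in the late time behaviour of the two-time quantities,
\begin{displaymath}
A(t)\simeq\frac\kappa{G_\infty}\,t^{-(1+\alpha-a)},\qquad R(t,s)\simeq k(t-s)\,(t/s)^a .
\end{displaymath}

For the random-field spherical ferromagnet, $1<\alpha<2$ corresponds to $4<d<6$. An infinitesimal uniform initial magnetisation is multiplied by $1/G(t)$ and so grows as $t^a$. Thus $a$ is the initial-slip exponent in the sense of~\cite{JSS}, and the autocorrelation decays with exponent $d/2-a$. By (\ref{aexp}), $a\simeq3(6-d)/8$ near six dimensions, and $a\approx0.40$ in $d=5$. The pure critical model has no initial slip in these dimensions~\cite{JSS,GL}, so an arbitrarily weak random field changes the exponent by a finite amount.

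Some cases are not covered. We have not treated the weak field crossover at $\alpha=1$, and at $\alpha=2$ we obtain the order of $G$ on the critical line but not its amplitude. The limit (\ref{resA}) is established at fixed $x$, and not uniformly as $x\to\infty$. We have not excluded that some $\M_n$ with $n\ge2$ vanishes at an isolated value of $\alpha$. Finally, it would be interesting to know how much of this picture survives at finite $N$, where the discreteness of the spectrum introduces a further time scale.

\end{document}
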